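\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{obs}[teo]{Remark}
\newtheorem{defnc}[teo]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\diff}{{{\rm Diff}\, ({\mathbb C}, 0)}}
\newcommand{\id}{{\rm id}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title[Generic pseudogroups and isolated singularities]{Generic pseudogroups with arbitrary generators and the leaves of isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the pseudogroup generated by generic conjugates of arbitrary elements of $\diff$, Cremer points included. Its only relations are those of the individual generators, its stabilizers away from the origin are cyclic, and the cycles not inherited from a generator are hyperbolic with algebraically independent multipliers. We also construct free pseudogroups whose non-zero fixed points form a single orbit, which answers a question of Rebelo and Reis in the negative. Finally, the theorem on generic leaves known for cusps is extended to every isolated singularity of a holomorphic vector field, in every dimension. In the plane, a perturbation of arbitrarily high order can make all but countably many leaves simply connected if and only if the singularity is non-dicritical.
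\end{abstract}

\maketitle

\section{Introduction}

Near a singular point, the topology of the leaves of a holomorphic foliation is largely governed by pseudogroups on $(\C,0)$, and a perturbation of high order often preserves the conjugacy classes of their generators. This led Mattei, Rebelo and Reis \cite{MRR} to study the pseudogroup obtained by moving each generator generically in its class. We treat this problem for arbitrary generators, and the corresponding problem on leaves for arbitrary isolated singularities. Pseudogroups come first.

Give $\diff$ the analytic topology, recalled in Section~2, and write $D(r)=\{|z|<r\}$. Fix $f_1,\ldots,f_k\in\diff$, holomorphic and injective on $D(R)$, and let $G_i$ be the cyclic group generated by the germ $f_i$. For $h=(h_1,\ldots,h_k)\in(\diff)^k$ put $g_i=h_i^{-1}\circ f_i\circ h_i$. An open neighborhood $V$ of $0$ is {\it admissible} if it lies in a disc about $0$ on which all the $h_i$ are holomorphic and injective. The domain of $g_i$ is then the set of $z\in V$ with $h_i(z)\in D(R)$ and $f_i(h_i(z))\in h_i(V)$. Let $\Gamma$ be the pseudogroup generated on $V$ by all the $g_i$, and $\Gamma_i$ the one generated by $g_i$ alone.

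The {\it stabilizer} of $z$ is the group of germs at $z$ of the elements fixing $z$. Such a germ is {\it hyperbolic} if its multiplier does not have modulus~$1$. A {\it reduced word} is a composition of germs $s_l\circ\cdots\circ s_1$, $l\geq1$, where $s_j$ is a germ of an element of $\Gamma_{i_j}$, no $s_j$ is a germ of the identity, and $i_j\neq i_{j+1}$.

\vspace{0.2cm}

\noindent {\bf Theorem A}. {\sl Let $f_1,\ldots,f_k\in\diff$ be arbitrary. There is a $G_\delta$-dense set $\mathcal V\subset(\diff)^k$ such that the following holds for every $h\in\mathcal V$ and every admissible $V$.
\begin{enumerate}
\item No reduced word, at any point of $V$, is a germ of the identity. In particular the germs of the $g_i$ at $0$ generate $G_1\ast\cdots\ast G_k$.

\item Every point of $V\setminus\{0\}$ has a cyclic stabilizer, which is trivial outside a countable set. An orbit in $V\setminus\{0\}$ with non-trivial stabilizers is either {\rm inherited}, meaning that one of its points has the same stabilizer in $\Gamma$ as in some $\Gamma_i$, or else it is called {\rm new}. The stabilizers of a new orbit are generated by hyperbolic germs.

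\item Let $\lambda_1,\ldots,\lambda_r$ be the multipliers of such generators for $r$ distinct new orbits. Their $2r$ real and imaginary parts are algebraically independent over $\Q$.

\item If $G_1\ast\cdots\ast G_k$ is not solvable, every non-empty open subset of some neighborhood of $0$ meets infinitely many orbits of hyperbolic fixed points.
\end{enumerate}
For each $N\geq1$, the set $\mathcal V$ is also dense among the tuples with any prescribed $N$-jet. Moreover, for every $h\in(\diff)^k$ we have $h+z^{N+1}P\in\mathcal V$ almost surely, whenever $P$ is a random $k$-tuple of entire functions whose Taylor coefficients are independent and have absolutely continuous laws.}

\vspace{0.2cm}

The closest earlier results assume that no $f_i$ has a Cremer point. Under that assumption item~(1) is the main theorem of \cite{MRR}, and Rebelo and Reis \cite{RR} proved that generic stabilizers are cyclic and that there are infinitely many hyperbolic orbits. The first arXiv version of \cite{MRR} asserts, for all generators, that an element of $\Gamma$ equal to the identity on an open set is the identity on its whole domain. That form of the statement cannot hold. As explained in \cite[Section~2]{RR}, a construction of P\'erez-Marco gives Cremer germs with iterates equal to the identity on small open sets accumulating at~$0$. Theorem~A shows that this is the only obstruction (see Remark~\ref{naive}) and that stabilizers, as groups of germs, remain cyclic in its presence. Item~(3) and the density in item~(4) go beyond those theorems even when there are no Cremer points. The hypothesis in item~(4) excludes only cyclic groups and $\Z/2\Z\ast\Z/2\Z$.

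Every non-solvable pseudogroup has hyperbolic fixed points \cite{BLL}, so one would like to drop genericity from item~(4). Rebelo and Reis \cite[Introduction]{RR} raised the question of whether every non-solvable pseudogroup has more than one orbit of non-zero hyperbolic fixed points. They also asked whether stabilizers are cyclic on an open and dense set of tuples. Both answers are negative, even for free pseudogroups.

\vspace{0.2cm}

\noindent {\bf Theorem B}. {\sl Suppose that $|f_i'(0)|\neq1$ for all $i$ and that the numbers $f_i'(0)$ generate a dense subgroup of $\C^\ast$. For $h$ in a dense subset of $(\diff)^k$, and for every sufficiently small disc $V$ about $0$, the following holds.
\begin{enumerate}
\item No non-trivial element of the free group on $k$ letters acts as the identity on a non-empty open subset of its domain.
\item The points of $V\setminus\{0\}$ with non-trivial stabilizer form exactly one orbit. Their stabilizers contain hyperbolic germs and are not cyclic.
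\end{enumerate}}

\vspace{0.2cm}

Let us turn to foliations. Let $B\subset\C^n$, $n\geq2$, be a ball about the origin, and let $X$ be a holomorphic vector field near $\overline B$ vanishing only at $0$. Let $S=\{\varphi=0\}$ be an invariant hypersurface, with $\varphi$ holomorphic near $\overline B$. The choice $\varphi=1$ is allowed. An open set $U\subset B$ is {\it polynomially convex} if it contains the polynomial hull of each of its compact subsets. Balls are examples, and so are the tubes $B\cap\{|\varphi|<\varepsilon\}$ around~$S$.

A {\it separatrix} is a germ at $0$ of an irreducible invariant curve. If $L$ is a leaf in $U$ and $0\in U$, the {\it completed leaf} $L^+$ is the Riemann surface obtained by adding to $L$ one point for each separatrix that lies, minus the origin, in $L$. If $0\notin U$ we set $L^+=L$. The holonomy of a loop is {\it hyperbolic} if its linear part has no eigenvalue of modulus~$1$.

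\vspace{0.2cm}

\noindent {\bf Theorem C (Isolated singularities)}. {\sl Let $N$ be sufficiently large and let $\mathcal E$ be the Fr\'echet space of entire vector fields with zero $N$-jet at $0$. For $Y$ in a residual subset of a neighborhood of zero in $\mathcal E$, the field $X'=X+\varphi Y$ has no zero in $\overline B\setminus\{0\}$ and satisfies the following in every polynomially convex open set $U\subset B$.
\begin{enumerate}
\item For every leaf $L$ in $U$ disjoint from $S$, the surface $L^+$ is a disc or an annulus.
\item There are at most countably many annuli. Every smooth simple closed curve in $L$ that is essential in $L^+$ has hyperbolic holonomy.
\end{enumerate}}

\vspace{0.2cm}

By construction $X'$ has the same $N$-jet as $X$ and leaves $S$ invariant. In dimension two, recall that $X$ is {\it dicritical} if it has infinitely many separatrices.

\vspace{0.2cm}

\noindent {\bf Corollary D}. {\sl Let $n=2$ and let $N$ be sufficiently large.
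\begin{enumerate}
\item If $X$ is not dicritical, all but countably many leaves of $X'$ in $U$ are simply connected. If $X$ is dicritical, no vector field with the same $N$-jet has this property in any neighborhood of $0$.

\item Suppose that $X$ is not dicritical, that its reduction of singularities has no saddle-node, and that $S$ is the union of its separatrices. Then every leaf of $X'$ in $U\setminus S$ is a disc or an annulus with hyperbolic holonomy. If $0\in U$ and $S$ is neither smooth nor a normal crossing at $0$, there are infinitely many annuli.
\end{enumerate}}

\vspace{0.2cm}

For nilpotent singularities whose only separatrix is a cusp $y^2=x^{2m+1}$, and for specially constructed neighborhoods, these conclusions are Theorem~C of \cite{MRR} and Corollary~B of \cite{RR}, apart from the hyperbolicity of all annuli. We do not follow their route, which realizes a perturbed holonomy group by gluing. Instead we adapt the method of Firsova \cite{Fi}, who used hulls of curves to prove that a generic foliation of a Stein manifold has only discs and cylinders as leaves. Her generic foliations have hyperbolic singularities. Here a jet of an arbitrarily degenerate singularity and an invariant hypersurface are kept fixed, and all the sets $U$ are treated at once.

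Theorem~C is a local form of Anosov's conjecture. The conjecture itself concerns foliations of the projective plane of fixed degree, and we do not prove it, since our perturbations have unbounded degree. It is known near the Jouanolou foliations, by \cite{AD} in degree two and by the preprint \cite{Ge} in higher degrees.

The paper is organized as follows. Section~2 contains two general lemmas. In Section~3 we show that a generic orbit carries at most one cycle. Theorems~A and~B are proved in Section~4, and Theorem~C and Corollary~D in Section~5.

\section{Null sets and hyperbolic fixed points}

In the analytic topology, a basis of neighborhoods of a germ $f$ is given by the sets of germs $\tilde f$ such that $\tilde f-f$ extends holomorphically to $D(r)$ with supremum norm less than $\varepsilon$, where $r,\varepsilon>0$ are arbitrary. On the space of all holomorphic germs this topology is completely metrizable \cite[Section~2]{RR}. Hence $(\diff)^k$ and its closed subsets are Baire spaces.

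Our genericity statements rest on the following form of parametric transversality. A {\it null set} is a set of Lebesgue measure zero.

\begin{lema}\label{null}
Let $\Omega\subset\C^d\times\C^m$ be open, let $(F',F''):\Omega\to\C^m\times\C^r$ be a holomorphic submersion with $r\geq1$, and let $E\subset\C^r$ be null. Then the projection to $\C^d$ of $\{F'=0,\ F''\in E\}$ is null.
\end{lema}

\begin{proof}
The set $M=\{F'=0\}$ is a manifold of dimension $d$ on which $F''$ is a submersion. By Fubini's theorem $\{F''\in E\}$ is null in $M$. A smooth map between manifolds of equal dimension takes null sets to null sets.
\end{proof}

The second lemma belongs to the theory of Nakai \cite{Na} and of Belliart, Liousse and Loray \cite{BLL}, and its proof uses their limit vector fields. We include the proof because we need the behavior of the multipliers.

\begin{lema}\label{nearone}
Let $\Gamma$ be a pseudogroup generated on a neighborhood of $0$ by finitely many elements of $\diff$ whose germs generate a non-solvable group. Then every non-empty open subset of some neighborhood of $0$ contains a sequence of fixed points of elements of $\Gamma$ whose multipliers $\mu_n$ satisfy $|\mu_n|\neq1$ and $\mu_n\to1$.
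\end{lema}

\begin{proof}
Say that $z+az^{p+1}+\cdots$, $a\neq0$, has contact $p$. A non-trivial commutator of two germs of contact at least $p$ has contact greater than $p$. No term of the derived series is trivial, so the group contains elements $u,v_1,\ldots,v_4$ with contacts $p<q_1<\cdots<q_4$. Near $0$ these germs and their inverses are represented by elements of $\Gamma$.

By the flower theorem \cite[\S10]{Mi}, every point of a small punctured neighborhood of $0$ lies in an attracting petal of $u$ or of $u^{-1}$. The conclusion is invariant under conjugation by iterates of $u$. It is therefore enough to treat a small disc $\Delta$ lying far to the right in a Fatou coordinate $\zeta$, in which, say, $u(\zeta)=\zeta+1$. We have $\zeta\sim cz^{-p}$ and $d\zeta/dz\sim-pcz^{-p-1}$. Hence there are $b_j\neq0$ such that, at infinity in a right half-plane,
$$
v_j(\zeta)-\zeta\sim b_j\zeta^{1-q_j/p},\qquad v_j'(\zeta)-1\sim b_j(1-q_j/p)\,\zeta^{-q_j/p}.
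$$
Put $v_0=\id$, $\varepsilon_n=n^{1-q_1/p}$ and $X_j=b_1/v_j'$. Uniformly near $\overline\Delta$,
$$
w_{j,n}:=v_j^{-1}\circ u^{-n}\circ v_1\circ u^n\circ v_j=\id+\varepsilon_n\,(X_j+o(1)),\qquad 0\leq j\leq4 .
$$
The function $X_0=b_1$ is constant and the $X_j-X_0$, $j\geq1$, decay at distinct rates. So $X_0,\ldots,X_4$ are linearly independent.

We claim that some real combination $X$ of the $X_j$ has a zero in $\Delta$ at which $\re X'\neq0$. By counting dimensions, there is a non-zero real combination $c_0(\zeta-\zeta_0)^m+\cdots$ with $c_0\ne0$ and $m\geq2$, where $\zeta_0$ is the center of $\Delta$. Add $tX_0$ to it. As $t$ tends to $0$ through positive and negative values, the nearby zeros approach $\zeta_0$ along $2m$ equally spaced directions. The derivative at these zeros is asymptotic to $mc_0(\zeta-\zeta_0)^{m-1}$. For adjacent directions its limiting arguments differ by $\pi(m-1)/m\notin\pi\Z$, and the claim follows.

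The property in the claim is open and invariant under real scaling. We may thus take $X=\sum n_jX_j$ with $n_j\in\Z$. Let $\zeta_1$ be the zero in question. Then
$$
w_{0,n}^{n_0}\circ\cdots\circ w_{4,n}^{n_4}=\id+\varepsilon_n(X+o(1)).
$$
By Hurwitz's theorem, for large $n$ this element of $\Gamma$ has a fixed point near $\zeta_1$, with multiplier $1+\varepsilon_n(X'(\zeta_1)+o(1))$.
\end{proof}

\begin{obs}\label{discrete}
{\rm The numbers $\mu_n$ cannot lie in finitely many cyclic subgroups of $\C^\ast$, because a cyclic subgroup containing an element of modulus different from $1$ is discrete.}
\end{obs}

\section{Destroying cycles}

A relation $g_i^n(z)=z'$ implies $h_i(z')=f_i^n(h_i(z))$. This equation involves $h_i$ only at the two points $z$ and $z'$, whatever the intermediate orbit does. We shall therefore study finite systems of such equations rather than words and their domains.

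For $n>0$ the domain of $f_i^n$ is the open set of $w$ such that $w,\ldots,f_i^{n-1}(w)$ lie in $D(R)$, and $f_i^{-n}$ is the inverse map. Let $\mathcal M_i$ be the set of isolated fixed points of the maps $f_i^n$, $n\neq0$. It is countable. This is all that we need to know about the dynamics of $f_i$.

\begin{defnc}\label{system}
A {\rm system} of size $m$ is a finite list of equations in the unknowns $z_1,\ldots,z_m$, each of which is either
\begin{itemize}
\item a {\rm link} $h_i(z_b)=f_i^n(h_i(z_a))$, with $a\neq b$ and $n\neq0$, or
\item a {\rm mark} $h_i(z_b)=\alpha$, with $\alpha\in\mathcal M_i$.
\end{itemize}
We call $i$ the {\rm index} and $(i,b)$ the {\rm target} of the equation, and $(i,a)$ the {\rm source} of the link. It is required that the targets be pairwise distinct and that no source be the target of a link.
\end{defnc}

There are countably many systems. A system is {\it overdetermined} if it has more than $m$ equations. It is {\it cyclic} if it consists of $m$ links going from $a$ to $\sigma(a)$, $1\leq a\leq m$, for a permutation $\sigma$. In that case the definition just says that the links arriving at and leaving each $a$ have different indices. The {\it multiplier} of a cycle of $\sigma$ is the product, over its links, of
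\begin{equation}\label{multiplier}
(f_i^n)'(h_i(z_a))\;\frac{h_i'(z_a)}{h_i'(z_b)}\, .
\end{equation}

Let $Z\subset\C$ be a finite set containing $0$. A {\it solution off $Z$} consists of distinct points $z_a\notin Z$ of the common disc of convergence of the $h_i$, with all $h_i'(z_a)\neq0$, at which the equations are defined and hold. We say that $h$ is {\it regular off $Z$} if
\begin{itemize}
\item no overdetermined system has a solution off $Z$, and
\item for every solution off $Z$ of a cyclic system, the real and imaginary parts of the multipliers are algebraically independent over $\Q$.
\end{itemize}
Theorem~A uses only $Z=\{0\}$. Larger sets are needed for Theorem~B. Let $\mathcal P_d$ be the space of $k$-tuples of polynomials of degree less than $d$.

\begin{prop}\label{regular}
The tuples that are not regular off $Z$ form a countable union of closed sets $\mathcal B$, each of which has the following property for some $d$. For every $h\in(\diff)^k$ and every polynomial $\Pi$ divisible by $z^2$ and without zeros outside $Z$, the set $\{P\in\mathcal P_d\ ;\ h+\Pi P\in\mathcal B\}$ is null.
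\end{prop}

\begin{proof}
Fix an overdetermined or cyclic system of size $m$. In the cyclic case fix also a non-zero rational polynomial $Q$ in the real and imaginary parts of the multipliers. Call a solution off $Z$ {\it bad} if the system is overdetermined or if $Q$ vanishes there.

For rational $\rho,\delta>0$, let $\mathcal B$ be the set of tuples whose radii of convergence exceed $\rho$ and which have a bad solution satisfying
$$
|z_a|\leq\rho,\quad {\rm dist}(z_a,Z)\geq\delta,\quad |z_a-z_b|\geq\delta\ \ (a\neq b),\quad |h_i'(z_a)|\geq\delta ,
$$
and such that, in each link, $h_i(z_a)$ is at distance at least $\delta$ from the complement of the domain of $f_i^n$. The union of these countably many sets is the set of non-regular tuples. Suppose that $h^{(j)}\in\mathcal B$ tends to $h$. Then $h-h^{(j)}$ is eventually holomorphic on $D(\rho+1)$ and tends to zero uniformly there. A subsequence of the bad solutions converges to one for $h$ with the same bounds. Thus $\mathcal B$ is closed.

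Now take $d=2m$. Let $\Omega\subset\mathcal P_d\times\C^m$ be the open set of pairs $(P,z)$ that meet, for $\tilde h=h+\Pi P$, all the requirements on a solution off $Z$ except possibly the equations themselves. Let $F$ be the map on $\Omega$ that lists the differences between the two sides of the equations, followed in the cyclic case by the multipliers. We check that $F$ is a submersion.

Fix $z$. Since $\Pi(z_a)\neq0$, Hermite interpolation shows that the $2km$ numbers
$$
x_{ia}=\tilde h_i(z_a),\qquad y_{ia}=\tilde h_i'(z_a)
$$
define a surjective affine function of $P$. They can therefore be treated as independent variables. The equations involve only the $x_{ia}$. If the marks are listed first, their Jacobian matrix with respect to the target variables is triangular with ones on the diagonal, by Definition~\ref{system}. In the cyclic case, choose one link in each cycle. By (\ref{multiplier}), the variable $y_{ia}$ of its source is a simple factor of the non-zero multiplier of that cycle, and it occurs nowhere else. Hence $F$ is a submersion.

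Apply Lemma~\ref{null}, with $F'$ formed by the first $m$ components. Take $E=\{0\}$ in the overdetermined case and $E=\{Q=0\}$ in the cyclic case.
\end{proof}

Next we attach a graph $T$ to each orbit $O$ of $\Gamma$. It has two kinds of vertices: the {\it points} of $O$, and the {\it classes}, which are the $\Gamma_i$-orbits in $O$, labelled by their index $i$. Each point is joined by an edge to each of the $k$ classes containing it. The graph is connected. A class of index $i$ is {\it special} if its points have non-trivial stabilizers in $\Gamma_i$. For such a point $z$ we have $h_i(z)\in\mathcal M_i$.

\begin{lema}\label{graph}
Let $h$ be regular off $Z$, let $V$ be admissible and let $O$ be an orbit disjoint from $Z$. Then the first Betti number of $T$ plus its number of special classes is at most~$1$.
\end{lema}

\begin{proof}
Otherwise there is a finite connected subgraph with $m\geq1$ points, $c$ classes, $e$ edges and $s$ special classes such that $(e-m-c+1)+s\geq2$. For each of its classes choose one neighbor in the subgraph as a root. Write a link from the root to each other neighbor, and write a mark at the root if the class is special.

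A point lies in only one class of each index. So the targets are distinct and no source is the target of a link. We have obtained a system of size $m$, with a solution off $Z$ and with $e-c+s\geq m+1$ equations. This contradicts regularity.
\end{proof}

\begin{prop}\label{structure}
Let $h$ be regular off $Z$ and let $V$ be admissible. Then item~(1) of Theorem~A holds, and items~(2) and~(3) hold for the orbits disjoint from $Z$.
\end{prop}

\begin{proof}
Consider an orbit disjoint from $Z$. In each class $\omega$, of index $i$, fix a point $y_\omega$. For each $z\in\omega$ fix a germ $\tau_{z,\omega}$ of $\Gamma_i$ taking $y_\omega$ to $z$. Attach this germ to the edge from $\omega$ to $z$, and its inverse to the opposite edge. Every path in $T$ then defines a germ, which depends only on its homotopy class. Any germ of $\Gamma_i$ taking $z\in\omega$ to $z'$ has the form
$$
\tau_{z',\omega}\circ\theta\circ\tau_{z,\omega}^{-1},
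$$
where $\theta$ lies in the stabilizer of $y_\omega$ in $\Gamma_i$. Here $\theta=\id$ unless $\omega$ is special. Lemma~\ref{graph} leaves three cases.

\smallskip
\noindent {\it (a) $T$ is a tree without special classes.} Every closed path defines the identity, so the stabilizers are trivial.

\smallskip
\noindent {\it (b) $T$ is a tree with one special class $\omega$, of index $i$.} A germ of $\Gamma$ fixing $y_\omega$ is a product of germs of $\Gamma_i$ fixing $y_\omega$ and of germs defined by closed paths at $\omega$. The latter are trivial, so the orbit is inherited. The stabilizer is cyclic, because the integers $n$ such that $g_i^n$ is defined at $y_\omega$ and fixes it form a subgroup of $\Z$.

\smallskip
\noindent {\it (c) $T$ has one simple cycle and no special class.} The orbit is not inherited. The stabilizer of a point of the cycle is a quotient of $\pi_1(T)=\Z$, generated by the germ of the cycle. The points of the cycle are distinct and consecutive classes have different indices. They thus solve a cyclic system whose multiplier is the derivative of this germ. Cycles in distinct orbits are disjoint, so finitely many of them together also solve a cyclic system. Regularity gives item~(3), and in particular $|\lambda_j|^2\neq1$.

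\smallskip
An orbit of type (b) contains a point of some $h_i^{-1}(\mathcal M_i)$. An orbit of type (c) contains an isolated fixed point of one of the countably many words in the $g_i^{\pm1}$. Orbits are countable and only finitely many of them meet $Z$. Hence all but countably many points of $V$ lie in orbits of type (a). This proves item~(2).

Finally, consider a reduced word $s_l\circ\cdots\circ s_1$ at any point of $V$. Represent it on a small disc, and choose in this disc a point $z_0$ with an orbit of type (a). Put $z_j=s_j(z_{j-1})$. By the identity theorem, the germ of $s_j$ at $z_{j-1}$ is not the identity. No class is special, so $z_j\neq z_{j-1}$. Since also $i_j\neq i_{j+1}$, the corresponding path in the tree $T$ never backtracks. Therefore $z_l\neq z_0$, and the word is not the identity.
\end{proof}

\begin{obs}\label{naive}
{\rm Suppose that each $f_i^n$ is the identity either on its whole domain or on no open set. For small $R$ this holds if $f_i$ has no Cremer point, and also if $f_i$ is a polynomial. Given a word in the $g_i^{\pm1}$, merge adjacent powers of the same generator and delete the trivial powers, as long as possible. The result is empty if the word is trivial in $G_1\ast\cdots\ast G_k$. Otherwise it is reduced at every point of the domain. In this situation item~(1) says that a word equal to the identity on an open set is trivial in the free product. This is freeness in the sense of \cite{MRR}.}
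\end{obs}

\section{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
Let $\mathcal V$ be the set of tuples that are regular off $\{0\}$, and apply Proposition~\ref{regular} with $\Pi=z^{N+1}$. Each closed set $\mathcal B$ has empty interior in $(\diff)^k$. It also has empty interior in every set of tuples with a prescribed $N$-jet. Baire's theorem gives the assertions on density.

For random $P$, the event $h+\Pi P\in\mathcal B$ is closed in the space of entire functions. It has probability zero conditionally on the coefficients of degree at least $d$. Hence $h+\Pi P\in\mathcal V$ almost surely.

Items (1), (2) and (3) are given by Proposition~\ref{structure}. By item~(2), the multipliers occurring along one non-zero orbit form a cyclic group. Item~(4) now follows from item~(1), Lemma~\ref{nearone} and Remark~\ref{discrete}.
\end{proof}

For the rest of this section assume the hypotheses of Theorem~B, which force $k\geq2$. Replacing $f_1$ by its inverse if necessary, suppose that $\lambda=f_1'(0)$ satisfies $|\lambda|<1$. Shrink $R$ so that no $f_i^n$, $n\neq0$, has a non-zero fixed point. Neither change affects the pseudogroups on small discs.

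Fix a tuple $h^0$ and a number $\kappa\in(|\lambda|,1)$. If $r_0$ is small, $h^0$ has an open neighborhood $\mathcal N$ in which every tuple has the following properties:
\begin{itemize}
\item each $h_i$ maps $D(r_0)$ holomorphically and injectively into $D(R)$;
\item $g_1$ is defined on all of $D(r_0)$, where $|g_1(z)|\leq\kappa|z|$.
\end{itemize}
We may take $\mathcal N$ as small as we wish, so it suffices to find the desired tuple in $\mathcal N$.

The next lemma joins two orbits without disturbing a given finite amount of data. It relies on Il'yashenko's approximation of linear maps by elements of the pseudogroup \cite{Il}. The same mechanism was used in \cite{Vo} and \cite{GK} to create finitely many coincidences in polynomial foliations.

\begin{lema}\label{connect}
Let $h\in\mathcal N$, $r\leq r_0$ and $x,x'\in D(r)\setminus\{0\}$. Let $\Pi$ be a non-zero polynomial divisible by $z^2$. There are tuples $h+\Pi P$, with $P$ polynomial, arbitrarily close to $h$, for which $x$ and $x'$ lie in the same orbit of the pseudogroup on $D(r)$.
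\end{lema}

\begin{proof}
Only $h_2$ will be changed. After replacing $x$ by a high iterate under $g_1$, we may assume that $\Pi(x)\neq0$ and that $y=g_2(x)$ is defined and lies in $D(r)\setminus\{x\}$. Set
$$
h_{2,t}(z)=h_2(z)+t\,\Pi(z)(z-y),\qquad |t|\leq\delta ,
$$
with $\delta$ small, and let $y_t$ be the image of $x$ under the perturbed $g_2$. It satisfies $h_{2,t}(y_t)=f_2(h_{2,t}(x))$. The right side varies with $t$ while $h_{2,t}(y)$ does not. Hence $y_t$ is a non-constant holomorphic function of $t$.

Let $\psi=\lim\lambda^{-m}g_1^m$ be the Koenigs coordinate, which is injective on $D(r_0)$. Put $\mu=\psi(x')/\psi(y)$. Choose words $w_n$ whose multipliers $\mu_n$ at $0$ tend to $\mu$, and let $w_{n,t}$ be their values on the perturbed generators. The number $\mu_n$ does not depend on $t$, so $\psi\circ w_{n,t}\circ\psi^{-1}(\zeta)=\mu_n\zeta+O(\zeta^2)$, uniformly in $t$ for each $n$. If $m=m(n)$ grows fast enough, all the points visited in the expression below lie in $D(r)$, and
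$$
\lambda^{-m}\,\psi\bigl(w_{n,t}(g_1^m(y_t))\bigr)\longrightarrow\mu\,\psi(y_t)
$$
uniformly for $|t|\leq\delta$. The limit is not constant and equals $\psi(x')$ at $t=0$. By Hurwitz's theorem the left side equals $\psi(x')$ at some $t=t_n$, with $t_n\to0$. For these parameters $w_{n,t}(g_1^m(y_t))=g_1^m(x')$, as required.
\end{proof}

\begin{proof}[Proof of Theorem B]
We construct a sequence of modifications of $h^0$. Along the way we keep a finite set $A$, initially empty, and a polynomial $\Pi$, initially $z^2$. Each modification adds to $h$ a tuple of entire functions divisible by the current $\Pi$. The modifications are taken so small that their sum converges on compact subsets of $\C$ and that all the tuples obtained, including the limit $h^\infty$, lie in $\mathcal N$.

The {\it itinerary} of a point under a word is the list of points visited letter by letter, both ends included. To {\it freeze} it to order $\nu$ is to multiply $\Pi$ by $(z-a)^{\nu+1}$ for each of its points $a$. When no order is mentioned, $\nu=0$. The $h_i$ stay injective on $D(r_0)$. Hence a frozen itinerary, and the $\nu$-jet of the word at its first point, remain the same for all later tuples and for $h^\infty$.

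Consider the pairs $(W,K)$, where $W$ is a non-empty freely reduced word and $K\subset D(r_0)\setminus\{0\}$ is a closed disc with rational center and radius. List them so that each pair occurs infinitely often. Stage $n$ treats the $n$-th pair $(W,K)$ in three steps. Domains refer to the pseudogroup on $D(r_0)$.

\smallskip
\noindent {\bf Step 1}. Let $Z$ be the zero set of $\Pi$. Apply Proposition~\ref{regular} and Baire's theorem in the space of $k$-tuples of entire functions. They give an arbitrarily small modification after which $h$ is regular off $Z$. By Proposition~\ref{structure} and Remark~\ref{naive}, the word $W$ is then the identity on no open set.

\smallskip
\noindent {\bf Step 2}. If $K$ is not contained in the domain of $W$, do nothing. Otherwise $W$ has finitely many fixed points in $K$. Add them to $A$ and freeze their itineraries to orders exceeding their multiplicities. Freeze also the itinerary of one point of $K$ that is not fixed.

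\smallskip
\noindent {\bf Step 3}. Treat the pairs $a,a'\in A$ one after the other. Choose $j$ such that $g_1^j(a)$ and $g_1^j(a')$ lie in $D(r_0/n)$, and freeze these two itineraries. Use Lemma~\ref{connect} to join their endpoints by an itinerary inside $D(r_0/n)$, and freeze that one too.

\smallskip
Now consider $h^\infty$. If $K$ lies in the domain of $W$ for $h^\infty$, it does so for all late tuples. At a late stage devoted to $(W,K)$, Step~2 therefore produced a point of $K$ that $W$ still moves in the limit. This proves item~(1).

Next let $a\neq0$ be a fixed point of $W$ for $h^\infty$. Choose $K$ inside the domain of $W$, with $a$ in its interior and no fixed point on its boundary. By Rouch\'e's theorem, the number of fixed points in $K$, counted with multiplicity, is the same for $h^\infty$ as for all late tuples. The fixed points frozen at a late stage devoted to $(W,K)$ persist with their multiplicities. So they are all the fixed points in $K$ for $h^\infty$, and $a$ was added to $A$.

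Let $V=D(r)$ with $r\leq r_0$, and let $a,a'\in V\setminus\{0\}$ have non-trivial stabilizers. Both belong to $A$ at some stage $n$ with $r_0/n<r$. Since $|g_1(z)|\leq|z|$, the itinerary joining them that was frozen in Step~3 lies in $V$. Hence there is at most one such orbit. By item~(1) the group of germs at $0$ is free of rank $k\geq2$. Lemma~\ref{nearone} shows that the orbit exists and that its stabilizers contain hyperbolic germs. By Remark~\ref{discrete} they are not cyclic.
\end{proof}

\section{Leaves near an isolated singularity}

The proof of Theorem~C is parallel to Section~3. Graphs drawn in leaves replace finite sets of points, and approximation replaces interpolation. Write $\widehat K$ for the polynomial hull of a compact set $K\subset\C^n$. We use two classical facts, both of which can be found in \cite{Sto}.
\begin{itemize}
\item (Oka--Weil) If $K=\widehat K$, every function holomorphic near $K$ is a uniform limit of polynomials on a neighborhood of $K$.
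\item (Stolzenberg \cite{St}) If $K$ is a finite union of compact smooth arcs, then $\widehat K\setminus K$ is either empty or a purely one-dimensional analytic subset of $\C^n\setminus K$. In the first case every continuous function on $K$ is a uniform limit of polynomials.
\end{itemize}

By the Nullstellensatz, $|X(x)|\geq c|x|^{N}$ on $\overline B$ for some $c>0$ once $N$ is large. By the Schwarz lemma there is then an open neighborhood $\mathcal E_0$ of zero in $\mathcal E$ such that, for $Y\in\mathcal E_0$, the field $X'=X+\varphi Y$ has no zero in $\overline B\setminus\{0\}$.

Each completed leaf of $X'$ has a non-constant holomorphic map to $\C^n$. Thus $L^+$ is not compact, and $L^+\setminus L$, which is the preimage of $0$, is closed and discrete.

By a {\it graph} in a leaf $L$ we mean a finite connected embedded graph $K$ with smooth edges. Since $K$ has real dimension one, a generic linear form $\ell$ on $\C^n$ satisfies $\ell(X')\neq0$ on $K$. The map $(a,s)\mapsto a+s$, for $a\in L$ and $s\in\ker\ell$, is injective and locally biholomorphic along $K\times\{0\}$. For a small neighborhood $A$ of $K$ in $L$ and small $\varepsilon_0$, it therefore identifies $A\times\{|s|<\varepsilon_0\}$ with a neighborhood $\mathcal T$ of $K$ in $\C^n$. In $\mathcal T$ the foliation is given by
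\begin{equation}\label{tube}
ds=b(a,s)\,d\ell,\qquad b(a,0)=0 .
\end{equation}

\begin{lema}\label{hull}
Let $U\subset B$ be open and polynomially convex, and let $K$ be a graph in a leaf $L$ of $X'$ in $U$. If $H_1(K,\Z)\to H_1(L^+,\Z)$ is injective, then $K=\widehat K$.
\end{lema}

\begin{proof}
Suppose not, and let $\Sigma\subset U$ be an irreducible component of $\widehat K\setminus K$. It is a bounded curve, closed in $\C^n\setminus K$.

We first show that $s$ vanishes on a non-empty open subset of $\Sigma\cap\mathcal T$. Assume the contrary, and take an open neighborhood $\mathcal T'$ of $K$ with compact closure in $\mathcal T$. For a linear form $\xi$ and $\delta>0$, the function $\re\xi+\delta\log|s|$ is subharmonic on $\Sigma\cap\mathcal T$ and tends to $-\infty$ at $K$. On $\Sigma\cap\mathcal T'$ it is thus bounded by its supremum over $\Sigma\cap\partial\mathcal T'$. Let $\delta\to0$ at the points where $s\neq0$, which are dense. It follows that $\re\xi$ attains its maximum over $\Sigma$ on the compact set $\Sigma\setminus\mathcal T'$. So every $\xi$ is constant on $\Sigma$, which is absurd.

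Hence $\Sigma$ contains an open piece of $L$. Being irreducible, it is invariant. The set $\Sigma\setminus\{0\}$ is connected and is locally a single plaque, so it is a connected component of $L\setminus K$. By adding the points that correspond to the branches of $\Sigma$ at $0$, if any, we obtain a component $\Sigma^+$ of $L^+\setminus K$.

We claim that $\Sigma^+$ is relatively compact in $L^+$. Take a sequence in $\Sigma\setminus\{0\}$ converging in $\C^n$ to a point $x\in\Sigma\cup K$. If $x\in\Sigma$, a subsequence lies on one local branch of $\Sigma$ and converges in $L^+$. If $x\in K$, take a flow box around $x$ that meets $K$ only in the plaque through $x$. Any other plaque meeting $\Sigma$ is contained in $\Sigma$. Such plaques cannot accumulate on the plaque through $x$, since $\Sigma$ would then fail to be an analytic curve at the points of that plaque outside $K$. So the sequence eventually lies in the plaque through $x$ and converges in $L$. This proves the claim.

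The oriented boundary of $\Sigma^+$ is a $1$-cycle in $K$ that bounds in $L^+$. It is not zero, because $H_2(L^+,\Z)=0$. This contradicts the injectivity assumption.
\end{proof}

\begin{prop}\label{leaves}
For $Y$ in a residual subset of $\mathcal E_0$, every leaf of $X+\varphi Y$ in $B\setminus S$ has the following properties.
\begin{itemize}
\item[(i)] It contains no polynomially convex graph with first Betti number~$2$.
\item[(ii)] Every polynomially convex, piecewise smooth, simple closed curve in it has hyperbolic holonomy.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that a graph $K$ violates (i) or (ii) for $X'=X+\varphi Y_0$. In case (i), use a maximal tree to choose loops $c_1,c_2$ in $K$ with a common base point, such that each $c_j$ runs exactly once over an edge $e_j$ that the other loop does not use. In case (ii), let $c_1$ be the curve itself and $e_1$ an arc in it.

Use the coordinates of (\ref{tube}). For $Y$ near $Y_0$, lifting $c_j$ to the leaves of $X+\varphi Y$ defines a holonomy map $H_j(Y,s)$ for small $s$. It is continuous, and it is holomorphic when $Y$ ranges over a finite-dimensional affine space. In the two cases put, respectively,
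$$
F=(H_1-s,\ H_2-s),\qquad F=(H_1-s,\ \partial_sH_1).
$$
Let $E$ be $\{0\}$ in case (i), and the set of matrices with an eigenvalue of modulus $1$ in case (ii). Then $E$ is closed and null, and $F(Y_0,0)\in\{0\}\times E$.

\smallskip
\noindent {\bf Step 1}. The derivative of $F$ with respect to $Y$ at $(Y_0,0)$ is onto.

First allow perturbations defined only near $K$. Let $\beta_0$ be a polynomial map with values in $\ker\ell$, and $\beta_1$ one with values in the endomorphisms of $\ker\ell$. Adding $t\,\ell(X')\,(\beta_0(a)+\beta_1(a)s)$ to $X'$ replaces $b$ by $b+t\beta_0+t\beta_1s$ in (\ref{tube}). Let $M_j(\tau)$, $0\leq\tau\leq1$, be the fundamental matrix of the linearization of (\ref{tube}) along $c_j$. Variation of constants gives, at $t=0$ and $s=0$,
$$
\partial_tH_j=M_j(1)\int_{c_j}M_j^{-1}\beta_0\,d\ell
$$
and, when $\beta_0=0$,
$$
\partial_t\partial_sH_1=M_1(1)\int_{c_1}M_1^{-1}\beta_1M_1\,d\ell .
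$$
For continuous $\beta_0,\beta_1$ supported inside the edges $e_j$, these integrals take arbitrary and independent values. By Stolzenberg's theorem such functions are uniform limits of polynomials on $K$. A dense subspace of a finite-dimensional space is the whole space, so the local perturbations realize every variation of $F$.

To make them global, note that $0\notin K=\widehat K$. There is thus a polynomial $q$ with $|q(0)|>\max_K|q|$. The function $\varphi\cdot(q-q(0))^{N+1}$ has no zero on $K$. Dividing by it and applying the Oka--Weil theorem, we see that every vector field holomorphic near $K$ is a uniform limit, near $K$, of fields $\varphi Y$ with $Y\in\mathcal E$. The variation of $F$ is continuous for this convergence. Step~1 follows.

\smallskip
\noindent {\bf Step 2}. The exceptional set is meager.

Choose $Y_1,\ldots,Y_d\in\mathcal E$ on whose span the derivative is onto. It remains onto at $(Y,s)$ for $Y$ in a neighborhood $\mathcal W$ of $Y_0$ and $|s|<2\varepsilon$. Let $\mathcal A$ be the set of $Y\in\mathcal W$ such that $F(Y,s)\in\{0\}\times E$ for some $|s|\leq\varepsilon$. It is closed in $\mathcal W$. By Lemma~\ref{null} it meets every translate of the span of the $Y_j$ in a null set. So $\mathcal A$ is nowhere dense.

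Suppose that $Y$ is close to $Y_0$ and violates the same condition, with loops $c_j'$ uniformly close to the $c_j$. The projections of the $c_j'$ to $A$ can be deformed to the $c_j$ by small homotopies that move the common base point along one short path. These homotopies lift to the leaf. They give a small $s$ with $F(Y,s)\in\{0\}\times E$, and hence $Y\in\mathcal A$.

For each of the two conditions, the violating data $(Y,(c_j))$ form a subspace of a separable metrizable space. Countably many of the neighborhoods just described cover it. Therefore the exceptional $Y$ lie in a countable union of nowhere dense sets.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $Y$ as in Proposition~\ref{leaves}, and let $L$ be a leaf in $U$ disjoint from $S$. Choose a smooth triangulation of $L^+$ whose $1$-skeleton lies in $L$, and a maximal tree in this skeleton. The cycles determined by the remaining edges generate $H_1(L^+,\Z)$.

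If this group had rank at least $2$, two of these cycles would be independent. Their two edges, together with a finite subtree, would form a graph with first Betti number $2$ whose homology injects into that of $L^+$. By Lemma~\ref{hull} this contradicts~(i). The fundamental group of a non-compact surface is free, so $L^+$ is a disc or an annulus.

A smooth simple closed curve in $L$ that is essential in the annulus $L^+$ is polynomially convex, again by Lemma~\ref{hull}. By (ii) its holonomy is hyperbolic. The fixed point of this holonomy is isolated, so every leafwise loop uniformly close to the curve lies in the same leaf of $U$. The space of loops is separable and metrizable. Hence there are at most countably many annuli.
\end{proof}

\begin{proof}[Proof of Corollary D]
We use the standard properties of the reduction of singularities; see for example \cite{CLS}. For large $N$, every vector field with the same $N$-jet as $X$ is reduced by the same blow-ups, with the same invariant components, singular points and eigenvalues. A field is dicritical exactly when some component is not invariant, and it then has uncountably many separatrices.

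If $X$ is not dicritical, neither is $X'$. Then $L^+=L$ for all but finitely many leaves. Since $S$ contains at most countably many leaves, Theorem~C gives the first assertion. For the second, recall that a leaf contains at most countably many separatrices. A leaf containing one is not simply connected, as $L^+$ would otherwise be a sphere. So a dicritical field has uncountably many leaves that are not simply connected. This proves item~(1).

Under the hypotheses of item~(2), the separatrices correspond to the singular points of the reduction that are not corners. Thus $X'$ has as many separatrices as $X$, and they are the branches of $S$. Hence $L^+=L$ for every leaf in $U\setminus S$, and Theorem~C describes these leaves. It remains to find infinitely many annuli.

Let $B'\subset U$ be a Milnor ball for $S$. The minimal embedded resolution of $S$ has an exceptional component $C$ that meets the rest of the total transform in at least three points. It is invariant because $X'$ is not dicritical. Remove from $C$ small discs around the singular points of the foliation, and call the result $C^\circ$. Let $\mathcal R\subset B'\setminus S$ be a thin bundle of punctured discs over $C^\circ$. The image $\Lambda$ of $\pi_1(\mathcal R)$ in $\pi_1(B'\setminus S)$ is the fundamental group of a Seifert piece of the exterior of the link of $S$, and the base of this piece is a hyperbolic orbifold \cite{EN}. In particular $\Lambda$ is not solvable.

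Suppose that the holonomy group of $C^\circ$ were solvable, of derived length $d$. A loop in the $d$-th derived subgroup of $\pi_1(C^\circ)$ would lift to closed loops in $\mathcal R$ through all nearby points of a transversal. By item~(1), some of these lifts lie in simply connected leaves in $B'$, and so they are trivial in $\Lambda$. The quotient of $\Lambda$ by the central subgroup generated by the fiber would then be solvable. This is a contradiction.

Lemma~\ref{nearone} therefore applies to the holonomy pseudogroup of $C^\circ$ on a small transversal. It gives loops in leaves of $U\setminus S$ whose multipliers, by Remark~\ref{discrete}, do not lie in finitely many cyclic groups. Each annulus contributes one cyclic group and each disc contributes the trivial group. There are thus infinitely many annuli.
\end{proof}

\end{document}
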